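\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[bookmarks]{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{step}{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\id}{\mathrm{id}}

\title[A short proof of Efroymson's theorem]{A short proof of Efroymson's
approximation theorem for definable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{subanalytic functions, o-minimal structures, Nash functions,
smooth approximation, Efroymson's theorem}
\subjclass[2020]{14P10, 32B20, 03C64, 41A30}

\begin{document}

\begin{abstract}
A.~Valette and G.~Valette proved that, in a polynomially bounded o-minimal
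structure with $\C^\infty$ cell decomposition, every continuous definable
function on a $\C^\infty$ definable submanifold of $\R^n$ has a $\C^\infty$
definable approximation, with an error smaller than any prescribed positive
continuous definable function. We give a short proof, which rests on cell
decomposition and the implicit function theorem. It uses neither the
semialgebraic case nor polynomial boundedness. We then show that the same
construction approximates the derivatives up to any finite order.
\end{abstract}

\maketitle

\section{Introduction}
The following result is due to G.~Efroymson \cite{ef} (other proofs are in
\cite{pecker,shiota,bcr}). The word \emph{Nash} means semialgebraic and
$\C^\infty$.

\begin{thm}\label{thm_ef}
If $f$ and $\ep$ are continuous semialgebraic functions on a Nash submanifold
$M$ of $\R^n$, with $\ep>0$, then $|f-g|<\ep$ for some Nash function $g$ on $M$.
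\end{thm}

A.~Valette and G.~Valette \cite[Theorem 2.1]{vv} extended it to all
polynomially bounded o-minimal structures that admit $\C^\infty$ cell
decomposition, and thus to globally subanalytic functions. A structure that is
not polynomially bounded defines the exponential \cite{miller}, and that case
had been settled by A.~Fischer \cite{fischer}.

In a polynomially bounded structure there are no $\C^\infty$ bump functions.
The proof in \cite{vv}, which to our knowledge is the only one available,
builds substitutes for them from the semialgebraic theorem. With the help of
stratifications by Lipschitz cells, it approximates Lipschitz functions, then
$\C^1$ functions, and then $\C^2$ submanifolds, the last step being needed when
$M$ is not closed.

This note gives a direct proof (Theorem \ref{thm_main}) which needs none of
these intermediate results, nor Theorem \ref{thm_ef}. The idea is to postpone
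smoothing until the end. We work with functions of the form $H(x,0)$, where $H$
is $\C^1$, and is $\C^\infty$ for $t\ne 0$. This class is stable under
composition and contains true bump functions. It therefore contains mappings
$r_i$ into the cells on which $f$ is smooth, as well as a partition of unity
$(\lambda_i)$, such that $\sum\lambda_i\cdot(f\circ r_i)$ is close to $f$.
A single substitution $t=\eta(x)$, with $\eta$ small, positive and smooth, makes
this sum smooth. On $\R^n$ such functions $\eta$ are easy to find. We obtain
them on any definable open set by removing cells from $\R^n$ one by one, solving
one scalar equation each time.

Several ingredients have earlier sources. Replacing $|y|$ with $\sqrt{y^2+t^2}$
is a classical device for Nash functions \cite{ef,pecker,shiota,bcr}. Sending
$\R^n$ into a cell one coordinate at a time comes from \cite[Lemma 4.1]{vv},
where it is done approximately and for open Lipschitz cells. Gluing along strata
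with cutoff functions is the usual way to obtain approximations of finite
differentiability \cite{escribano,kpv,gv}. The implicit equation in Proposition
\ref{pro_adm} is of the kind used by G.~Lieberman \cite{lieberman} to regularize
distance functions.

The proof of the main theorem is complete at the end of section \ref{sect_C0}.
Section \ref{sect_Cm} is a complement, in which we replace $f\circ r_i$ with
Taylor polynomials and approximate the derivatives up to any order $m$. This is
known from \cite{shiota} for semialgebraic functions and from \cite{fischer}
when the exponential is definable. For polynomially bounded structures,
\cite{vv} proves the case $m=1$ and suggests that its method extends to all $m$
(see also \cite[section 6]{kpv}). We do not discuss Lipschitz approximation, for
which we refer to \cite{vv,nvv}.

\section{Framework and basic facts}

\subsection{O-minimal structures}
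We fix an o-minimal structure $\D$ expanding the real field (see \cite{dries}).
\emph{All the sets and mappings below are definable in $\D$.} We write
$\D^0(A)$ for the set of continuous functions on $A\subset\R^n$ and $\D^+(A)$
for the set of the positive ones. For $1\le m\le\infty$, $\D^m(A)$ consists of
the restrictions to $A$ of the $\C^m$ functions on open neighborhoods of $A$.
The elements of $\D^\infty(A)$ are called \emph{smooth}.

The only \emph{cell} of $\R^0$ is $\R^0$. A cell of $\R^k$ is either the graph
of a smooth function on a cell $D$ of $\R^{k-1}$, or a band
\[
(\xi,\xi'):=\{(x,y)\in D\times\R:\ \xi(x)<y<\xi'(x)\},
\]
where $\xi<\xi'$ are smooth on such a cell $D$, the choices $\xi\equiv-\infty$
and $\xi'\equiv+\infty$ being allowed.

Our only assumption is that $\D$ \emph{admits $\C^\infty$ cell decomposition}:
given finitely many functions on a set $A\subset\R^n$, there is a cylindrical
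decomposition of $\R^n$ into finitely many cells such that $A$ is a union of
cells, on each of which these functions are smooth. In \cite{vv} it is required
instead that every function on an open set be $\C^\infty$ on a dense open
subset. The two conditions are equivalent by a standard argument. Indeed, a
cell (even a merely continuous one) is homeomorphic to an open set through a
coordinate projection. The second condition therefore makes every function
piecewise smooth, by induction on the dimension of its domain, and induction on
$n$ then refines any cell decomposition into a smooth one.

\begin{rem}\label{rem_order}
The cells $C_1,\dots,C_l$ contained in $A$ can be numbered so that
\emph{$C_1\cup\dots\cup C_i$ is closed in $A$ for every $i$}. It suffices to see
this for $A=\R^n$. Number the cells of $\R^{n-1}$ by induction, and list the
cells lying over the first of them, then those over the second, and so on,
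putting the graphs before the bands in each cylinder. An initial segment of this
list consists of the first $j-1$ cylinders, for some $j$, together with a
relatively closed subset of the $j$-th one. It is closed, since so are the union
of the first $j-1$ cylinders and the union of the first $j$. We shall always use
such a numbering.
\end{rem}

\subsection{Efroymson's topology}
In the \emph{$\C^0$ Efroymson topology} on $\D^0(A)$, the basic neighborhoods of
$f$ are the sets $\{g:|f-g|<\ep\}$, $\ep\in\D^+(A)$. Here is the theorem to be
proved.

\begin{thm}\label{thm_main}
Let $M$ be a $\C^\infty$ definable submanifold of $\R^n$, or more generally a
locally closed definable set. For all $f\in\D^0(M)$ and $\ep\in\D^+(M)$, there
is $g\in\D^\infty(M)$ such that $|f-g|<\ep$. That is, $\D^\infty(M)$ is dense in
$\D^0(M)$.
\end{thm}

\section{Some preliminary lemmas}
We begin with the construction of small smooth functions.

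\begin{dfn}\label{dfn_adm}
An open set $U\subset\R^n$ is \emph{admissible} if there is a smooth function
$p:U\to(0,1)$ such that $\{p\ge s\}$ is compact for every $s>0$.
\end{dfn}

The function $1/(2+|x|^2)$ shows that $\R^n$ is admissible. We will see in
Proposition \ref{pro_adm} that so is every open set.

\begin{lem}\label{lem_small}
Let $U$ be admissible.
\begin{enumerate}[(i)]
\item If $W$ is a neighborhood of $U\times\{0\}$ in $U\times\R^k$, there is a
positive $\eta\in\D^\infty(U)$ such that $(x,v)\in W$ whenever $|v|\le\eta(x)$.
\item If $F$ is closed in $U$ and $e\in\D^+(F)$, there is a positive
$\eta\in\D^\infty(U)$ such that $\eta<e$ on $F$.
\end{enumerate}
\end{lem}

\begin{proof}
For $s>0$, let $\mu(s)$ be the supremum of the $\rho\in(0,1]$ such that
$\{p\ge s\}\times\{|v|\le\rho\}\subset W$. Such $\rho$ exist by compactness. The
function $\mu$ is definable, hence smooth on an interval $(0,c)$ with $c<1$. As
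$p(x)\ge cp(x)$, the function $\eta(x):=\frac12\mu(cp(x))$ satisfies (i). For
(ii), apply (i) to the complement in $U\times\R$ of the closed subset
$\{(x,t):x\in F,\ t\ge e(x)\}$.
\end{proof}

Fix an integer $m\ge1$. For Theorem \ref{thm_main}, the reader may take $m=1$.

\begin{dfn}
Let $U\subset\R^n$ be open. A mapping $h:U\to\R^k$ is \emph{smoothable} if
$h(x)=H(x,0)$, where $H(x,t)$ is a $\C^m$ mapping on an open neighborhood of
$U\times\{0\}$ in $U\times\R$ which is $\C^\infty$ where $t\neq0$. We call $H$ a
\emph{smoothing} of $h$.
\end{dfn}

Smooth mappings are smoothable, and a mapping is smoothable if its components
are. A composite $h'\circ h$ of smoothable mappings is smoothable, a smoothing
being $H'(H(x,t),t)$ on the open set where this expression is defined. In
particular, sums, products, and quotients (with nowhere zero denominator) of
smoothable functions are smoothable. So is $\xi\circ h$, if $h$ is smoothable
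with values in a cell on which $\xi$ is smooth.

\begin{lem}\label{lem_theta}
There is a smoothable function $\theta:\R\to[0,1]$ equal to $0$ on
$(-\infty,0]$ and to $1$ on $[1,+\infty)$.
\end{lem}

\begin{proof}
The function $(y+\sqrt{y^2+t^2})^{m+1}$ is smooth off the origin and positively
homogeneous of degree $m+1$, hence $\C^m$ on $\R^2$. Thus
$q(y):=(y+|y|)^{m+1}$ is smoothable, and we set
$\theta(y):=q(y)/(q(y)+q(1-y))$.
\end{proof}

\begin{lem}\label{lem_retr}
Let $U\subset\R^n$ be admissible, let $C$ be a cell of $\R^n$, and let
$F\subset C\cap U$ be closed in $U$. There is a smoothable mapping
$r:U\to\R^n$ such that $r(U)\subset C$ and $r(x)=x$ for all $x\in F$.
\end{lem}

\begin{proof}
Let $D_k$ be the projection of $C$ onto the first $k$ coordinates. We construct
by induction on $k$ a smoothable mapping $\rho_k$ on $U$, with values in $D_k$,
such that $\rho_k(x)=(x_1,\dots,x_k)$ on $F$. Then $r:=\rho_n$ will do. There is
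nothing to construct for $k=0$.

If $D_k$ is the graph of $\xi$, set $\rho_k:=(\rho_{k-1},\xi\circ\rho_{k-1})$.

If $D_k=(\xi,\xi')$, let $a:=\xi\circ\rho_{k-1}$ and $b:=\xi'\circ\rho_{k-1}$.
There are smoothable functions $c$ and $e$ on $U$ such that
\[
a<c<b\qquad\text{and}\qquad e(x)>0\iff a(x)<x_k<b(x).
\]
Namely, take $(c,e)=(\frac{a+b}2,(x_k-a)(b-x_k))$ if $a$ and $b$ are finite, and
$(a+1,x_k-a)$, $(b-1,b-x_k)$, or $(0,1)$ if only $a$, only $b$, or neither is
finite. Since $e>0$ on $F$, Lemma \ref{lem_small} gives a positive
$\eta\in\D^\infty(U)$ with $\eta<e$ on $F$. Set
\[
\tau:=\theta(e/\eta)\qquad\text{and}\qquad
\rho_k:=\bigl(\rho_{k-1},\ \tau x_k+(1-\tau)c\bigr).
\]
Wherever $\tau\neq0$ we have $a<x_k<b$, so the last component always lies in
$(a,b)$. On $F$ we have $\tau=1$, so that it equals $x_k$.
\end{proof}

\section{Approximations of continuous functions}\label{sect_C0}
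We first prove Theorem \ref{thm_main} for closed subsets of admissible sets,
which covers the case $M=\R^n$. We then show that this is the general case.

\subsection{The case of a closed subset of an admissible set}
Given a smoothable mapping $r:U\to\R^n$ and a positive $\delta\in\D^\infty(U)$,
set
\[
\chi_{r,\delta}:=\theta\Bigl(2-2\,\frac{|r-\id|^2}{\delta^2}\Bigr).
\]
This function is smoothable and takes values in $[0,1]$. It equals $1$ near each
fixed point of $r$, and it vanishes where $|r-\id|\ge\delta$.

\begin{pro}\label{pro_closed}
Let $A$ be a closed subset of an admissible set $U$. For all $f\in\D^0(A)$ and
$\ep\in\D^+(A)$, there is $g\in\D^\infty(U)$ such that $|f-g|<\ep$ on $A$.
\end{pro}

\begin{proof}
Partition $A$ into cells $C_1,\dots,C_l$ on which $f$ is smooth, numbered as in
Remark \ref{rem_order}. As $A$ is closed in $U$ and $f,\ep$ are continuous, the
pairs $(x,v)\in U\times\R^n$ such that $x\notin A$, or $x+v\notin A$, or
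$|f(x+v)-f(x)|<\ep(x)$, form a neighborhood of $U\times\{0\}$. Lemma
\ref{lem_small} thus provides a positive $\delta\in\D^\infty(U)$ such that, for
$x,y\in A$,
\begin{equation}\label{eq_delta}
|y-x|\le\delta(x)\ \Longrightarrow\ |f(y)-f(x)|<\ep(x).
\end{equation}

\begin{step}\label{step_part}
We construct a partition of unity.

We define successively smoothable mappings $r_i:U\to C_i$, functions $\chi_i$,
and open sets $V_i\supset C_1\cup\dots\cup C_i$, starting from $V_0:=\emptyset$.
The set
\[
C_i\setminus V_{i-1}=(C_1\cup\dots\cup C_i)\setminus V_{i-1}
\]
is closed in $U$. By Lemma \ref{lem_retr}, there is a smoothable $r_i:U\to C_i$
which fixes each of its points. Set $\chi_i:=\chi_{r_i,\delta}$, and let $V_i$
be the union of $V_{i-1}$ and the interior of $\{\chi_i=1\}$. This set contains
$C_i$, as required.

At each point of $A$, one of the $\chi_i$ equals $1$. Hence the nonnegative
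smoothable functions $\lambda_i:=\chi_i\prod_{j<i}(1-\chi_j)$ satisfy
\[
\sum_{i=1}^l\lambda_i=1-\prod_{i=1}^l(1-\chi_i)=1\qquad\text{on }A.
\]
\end{step}

\begin{step}
We glue, and then we smooth.

The function $h:=\sum_i\lambda_i\cdot(f\circ r_i)$ is smoothable on $U$, because
$f$ is smooth on $C_i$. If $x\in A$ and $\lambda_i(x)\ne0$ then
$|r_i(x)-x|<\delta(x)$, so that $|f(r_i(x))-f(x)|<\ep(x)$ by \eqref{eq_delta}.
Therefore $|h-f|<\ep$ on $A$.

Let $H$ be a smoothing of $h$. The points $(x,t)$ of its domain such that
$x\notin A$ or $|H(x,t)-f(x)|<\ep(x)$ form a neighborhood of $U\times\{0\}$. By
Lemma \ref{lem_small}, this neighborhood contains the graph of a positive
$\eta\in\D^\infty(U)$. The function $g(x):=H(x,\eta(x))$ is smooth, since
$\eta>0$, and satisfies $|f-g|<\ep$ on $A$.\qedhere
\end{step}
\end{proof}

\subsection{Approximations on submanifolds of $\R^n$}

\begin{pro}\label{pro_adm}
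Every definable open subset of $\R^n$ is admissible.
\end{pro}

\begin{proof}
Apply Remark \ref{rem_order} to the complement of the given set. We see that
this set is obtained from $\R^n$ by removing finitely many cells in succession,
each of which is closed in the open set left by the preceding removals. It is
thus enough to show that if $U$ is admissible and $C\subset U$ is a cell closed
in $U$, then $U\setminus C$ is admissible.

Let $r$ be given by Lemma \ref{lem_retr} with $F=C$, and let $H$ be a smoothing
of $|r-\id|^2$. The function $H(x,0)$ is nonnegative and vanishes exactly on
$C$. By Lemma \ref{lem_small}, there is a positive $\delta\in\D^\infty(U)$ such
that $H(x,t)$ is defined for $|t|\le\delta(x)$. The maxima of $|H|$ and
$|\pa_tH|$ over this interval are continuous in $x$, so the same lemma gives a
positive $\eta\in\D^\infty(U)$ such that
\[
\eta(x)|H(x,t)|<\delta(x)\quad\text{and}\quad\eta(x)|\pa_tH(x,t)|<1
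\qquad\text{for }|t|\le\delta(x).
\]
On $[-\delta(x),\delta(x)]$, the function
\[
t\longmapsto t-\eta(x)H(x,t)
\]
has positive derivative, and it is negative at the left endpoint and positive at
the right one. It therefore has a unique zero $\phi(x)$, and $\phi$ is
definable. Its value at $t=0$ is $-\eta(x)H(x,0)$, so that $\phi=0$ on $C$ and
$\phi>0$ on $U\setminus C$. By the implicit function theorem, $\phi$ is
continuous on $U$, because $H$ is $\C^1$, and smooth on $U\setminus C$, because
$H$ is smooth where $t\ne0$.

Let $p$ be as in Definition \ref{dfn_adm} for $U$, and set
$p':=p\,\phi/(1+\phi)$. For $s>0$, the set $\{p'\ge s\}$ is closed in the
compact set $\{p\ge s\}$ and does not meet $C$. The restriction of $p'$ thus
shows that $U\setminus C$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
As $M$ is locally closed, $U:=\R^n\setminus(\overline M\setminus M)$ is open and
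$M$ is closed in $U$. Apply Propositions \ref{pro_adm} and \ref{pro_closed}.
\end{proof}

\section{$\C^\infty$-approximations of $\C^m$ functions}\label{sect_Cm}
In this section $m\ge 1$ is arbitrary and $U\subset\R^n$ is open, hence
admissible. For a $\C^m$ function $u$ on an open set, $|u|_m$ denotes the
function $\max_{|\alpha|\le m}|\pa^\alpha u|$. In order to repeat the proof of
Proposition \ref{pro_closed} with derivatives, we need two estimates.

\begin{lem}\label{lem_small_m}
For every $e\in\D^+(U)$, there is a positive $\eta\in\D^\infty(U)$ such that
$|\eta|_m<e$.
\end{lem}

\begin{proof}
Let $p$ be as in Definition \ref{dfn_adm}. By the chain rule, there is
$K\in\D^+(U)$ such that $|\psi\circ p|_m\le K\cdot(|\psi|_m\circ p)$ for every
smooth $\psi$ on $(0,1)$. The function
$\mu(s):=\min(1,\inf_{\{p\ge s\}}e/K)$ is positive and nondecreasing, and it
suffices to find a positive smooth $\psi$ with $|\psi|_m<\mu$.

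The function $u(s):=s^{m+1}\mu(s)$ is smooth for small $s>0$, and each of its
derivatives has a limit in $[-\infty,+\infty]$ at $0$, by o-minimality. As
$u(s)/s^k\to0$ for $k\le m$, l'H\^opital's rule shows successively that
$u',\dots,u^{(m)}$ tend to $0$. Each derivative of $u^{m+1}$ of order at most
$m$ is $u$ times a polynomial in $u,\dots,u^{(m)}$, and is thus $o(\mu)$. Choose
$c\in(0,1)$ such that $u$ is smooth and $|u^{m+1}|_m<\mu$ on $(0,c)$, and set
$\psi(s):=u(cs)^{m+1}$.
\end{proof}

The second estimate is a version of the classical one for cutting off a flat
function.

\begin{lem}\label{lem_taylor}
Let $f\in\D^m(U)$, let $C\subset U$ be a cell on which $\pa^\alpha f$ is smooth
for all $|\alpha|\le m$, and let $r:U\to C$ be smoothable. Consider the
smoothable function
\[
T_r(x):=\sum_{|\alpha|\le m}\frac{\pa^\alpha f(r(x))}{\alpha!}\,(x-r(x))^\alpha .
\]
For every $e\in\D^+(U)$, there is a positive $\delta\in\D^\infty(U)$ such that
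$|\chi_{r,\delta}\cdot(f-T_r)|_m<e$.
\end{lem}

\begin{proof}
The function
$E(y,x):=f(x)-\sum_{|\alpha|\le m}\pa^\alpha f(y)(x-y)^\alpha/\alpha!$ is $\C^m$
on the manifold $C\times U$. By Taylor's formula, it is $o(|x-y|^m)$ as $(y,x)$
tends to any point $(a,a)$, $a\in C$. Hence, in local coordinates, all its
derivatives of order at most $m$ (in both $y$ and $x$) vanish on the diagonal.
By Taylor's formula in $x$, those of order $k$ are then $o(|x-y|^{m-k})$ as
$(y,x)\to(a,a)$. Since $R:=f-T_r$ satisfies $R(x)=E(r(x),x)$, the chain rule
gives, near each fixed point of $r$,
\begin{equation}\label{eq_R}
\pa^\beta R=o\bigl(|r-\id|^{m-|\beta|}\bigr),\qquad|\beta|\le m.
\end{equation}

Next, $\chi_{r,\delta}=B(r-\id,\delta)$, where $B(v,s):=\theta(2-2|v|^2/s^2)$
for $s>0$. The function $B$ is homogeneous of degree $0$ and vanishes for
$|v|\ge s$, so its derivatives of order $k\le m$ are bounded by a constant times
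$s^{-k}$. By the chain rule, there is $K\in\D^+(U)$, independent of $\delta$,
such that
\begin{equation}\label{eq_chi}
|\pa^\gamma\chi_{r,\delta}|\le K\delta^{-|\gamma|}
\qquad\text{if }|\gamma|\le m\text{ and }|\delta|_m\le1.
\end{equation}

Set $e':=e/(2^{m+1}K)$, and let $N$ be the interior of the set on which
$|\pa^\beta R|\le e'|r-\id|^{m-|\beta|}$ for all $|\beta|\le m$. By
\eqref{eq_R}, $N$ contains all the fixed points of $r$. Lemmas \ref{lem_small}
and \ref{lem_small_m} therefore give a positive smooth $\delta$ such that
$|\delta|_m\le1$ on $U$ and $\delta<|r-\id|$ on $U\setminus N$. The product
$\chi_{r,\delta}R$ vanishes on the open set $\{|r-\id|>\delta\}$. The remaining
points lie in $N$, and at these points \eqref{eq_chi} and the Leibniz rule
yield, for $|\alpha|\le m$,
\[
|\pa^\alpha(\chi_{r,\delta}R)|\le\sum_{\beta+\gamma=\alpha}\binom\alpha\beta
K\delta^{-|\gamma|}\,e'\delta^{m-|\beta|}\le2^mKe'<e.\qedhere
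\]
\end{proof}

\begin{thm}\label{thm_Cm}
Let $U\subset\R^n$ be a definable open set. For all $f\in\D^m(U)$ and
$\ep\in\D^+(U)$, there is $g\in\D^\infty(U)$ such that $|f-g|_m<\ep$.
\end{thm}

\begin{proof}
Partition $U$ into cells $C_1,\dots,C_l$ on which the $\pa^\alpha f$,
$|\alpha|\le m$, are smooth. Carry out step \ref{step_part} of the proof of
Proposition \ref{pro_closed} with $A=U$, but now with
$\chi_i:=\chi_{r_i,\delta_i}$, where $\delta_i$ is chosen after $r_i$. At that
moment the factor $\prod_{j<i}(1-\chi_j)$ of $\lambda_i$ is already fixed. By
Lemma \ref{lem_taylor} and the Leibniz rule, we can thus choose $\delta_i$ so
that $|\lambda_i\cdot(f-T_{r_i})|_m<\ep/l$. As $\sum\lambda_i=1$, the smoothable
function $h:=\sum\lambda_iT_{r_i}$ satisfies $|f-h|_m<\ep$.

Let $H$ be a smoothing of $h$. If $g(x)=H(x,\eta(x))$ with $\eta$ smooth, the
chain rule gives
\[
\pa^\alpha g(x)=P_\alpha\bigl(x,(\pa^\beta\eta(x))_{|\beta|\le m}\bigr),
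\qquad|\alpha|\le m,
\]
where the functions $P_\alpha(x,v)$ do not depend on $\eta$, are continuous near
$U\times\{0\}$, and satisfy $P_\alpha(x,0)=\pa^\alpha h(x)$. The inequalities
$|P_\alpha(x,v)-\pa^\alpha f(x)|<\ep(x)$ hence define a neighborhood of
$U\times\{0\}$. Lemmas \ref{lem_small} and \ref{lem_small_m} provide a positive
$\eta\in\D^\infty(U)$ such that $(x,(\pa^\beta\eta(x))_\beta)$ lies in it for
all $x\in U$. The corresponding function $g$ is smooth and $|f-g|_m<\ep$.
\end{proof}

If $f$ and $\ep$ are given on a $\C^\infty$ definable submanifold $M$, compose
them with the nearest point retraction of a definable tubular neighborhood of
$M$, which is smooth, apply Theorem \ref{thm_Cm} on this neighborhood, and
restrict $g$ to $M$. For $m=1$, this recovers the $\C^1$ approximation theorem
\cite[Theorem 5.6]{vv}.

\begin{rem}
If $\D$ admits analytic cell decomposition, one may read ``analytic'' for
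``smooth'' and ``$\C^\infty$'' in all the definitions and proofs. The
approximations in Theorems \ref{thm_main} and \ref{thm_Cm} are then analytic.
\end{rem}

\end{document}
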